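\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsopn,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NCL}{\mathrm{NCL}}
\DeclareMathOperator{\intr}{int}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title[nested complexity length by pigeonhole]{on the nested complexity length of the curve graph: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bering, Conant, and Gaster showed that the curve graph of a surface of genus $g$ with $p$ punctures has nested complexity length $6g-6+2p$, as does its clique graph.
We give a short proof of their theorem.
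To a nested complexity sequence we attach a single pants decomposition, and we check that each of its curves accounts for at most two terms of the sequence.
The argument needs only geodesic representatives, the bigon criterion, and the size of a pants decomposition.
\end{abstract}

\maketitle


\section{Statement of results}
\label{intro}

Fix a connected orientable surface $S$ of genus $g$ with $p$ punctures, where $3g+p\ge 5$.
Its \emph{curve graph} $\cC(S)$ records which simple closed curves on $S$ can be made disjoint, and the \emph{clique graph} $\cC^{cl}(S)$ does the same for multicurves (definitions are collected in \S\ref{notation}).
Following Bering, Conant, and Gaster \cite{bcg}, we say that the induced subgraphs of $\cC(S)$ have property $\cP_{g,p}$.

A graph with $\cP_{g,p}$ has no clique larger than a pants decomposition, which consists of $\xi=3g-3+p$ curves.
Its chromatic number is bounded as well, by work of Bestvina, Bromberg, and Fujiwara \cite{bbf,kim-koberda}.
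A third obstruction, the \emph{nested complexity length} $\NCL$ (see \S\ref{definition}), was introduced in \cite{bcg}, where it is computed for the curve graph and used to rule out large half-graphs.
Since then, Aougab, Biringer, and Gaster have shown that $\cP_{g,p}$ is decidable for finite graphs \cite{abg}, and Disarlo, Koberda, and de la Nuez Gonz\'alez have shown that the theory of $\cC(S)$ is $\omega$-stable \cite{dkn}.

The value found in \cite{bcg} is $2\xi$, which invites the following:

\begin{question}
\label{motivation}
Can the terms of a nested complexity sequence be assigned, at most two to one, to the curves of a pants decomposition?
\end{question}

We construct such an assignment, and so obtain a short proof of the main result of \cite{bcg}.

\begin{thm}[Bering--Conant--Gaster]
\label{main thm}
Both $\cC(S)$ and $\cC^{cl}(S)$ have nested complexity length $6g-6+2p$.
\end{thm}

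The work lies in the upper bound.
The only earlier proof we know is the original one \cite[\S\S2, 3, 5]{bcg}, which passes to the subsurfaces filled by initial segments of the sequence.
It defines a partial order on isotopy classes of subsurfaces, with special conventions for annuli, and analyzes this order in five lemmas.
The outcome is that each step of a strictly increasing chain either raises the complexity or absorbs an annular component.

We keep from that proof the idea of thickening initial segments and of sorting the steps into two kinds, and our lower bound is the example given there.
The new point is to put the boundaries of all the thickenings into one pants decomposition, and to compare the curves that witness the sequence with it directly.
No order on subsurfaces, notion of filling, or treatment of annuli is then required, and the five lemmas are replaced by the single count in Lemma \ref{ladder lemma}.

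The same count gives a little more.
Write $\omega(G)$ for the clique number of a graph $G$.

\begin{cor}
\label{clique cor}
If $G$ has $\cP_{g,p}$, then $\NCL(G)\le \omega(G)+3g-3+p$.
\end{cor}


\section{Notation and conventions}
\label{notation}

A \emph{loop} is any smoothly embedded circle in $S$.
A \emph{curve} is the isotopy class of a loop that bounds neither a disk nor a once-punctured disk.
Two loops or curves \emph{cross} if they cannot be made disjoint by isotopy.
Thus no curve crosses itself, and a loop that crosses anything represents a curve.
A \emph{multicurve} is a nonempty set of curves, no two of which cross.

The vertices of $\cC^{cl}(S)$ are the multicurves, and distinct multicurves are adjacent when no curve of one crosses a curve of the other.
The one-element multicurves induce the subgraph $\cC(S)$.
In any graph, $N[v]$ denotes the set consisting of $v$ and its neighbors.

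We use three textbook facts, for which we refer to Farb and Margalit \cite[\S1.2, \S8.3]{farb-margalit}.
\begin{enumerate}[(F1)]
\item
Every multicurve is contained in a \emph{pants decomposition}, which is a multicurve with exactly $\xi=3g-3+p$ elements.
Each curve $\gamma$ of a pants decomposition has a \emph{transversal}, a curve crossing $\gamma$ and none of the others.
(Cutting along the others leaves $\gamma$ in a one-holed torus or a four-holed sphere, where a transversal is visible.)
\item
In a complete finite-area hyperbolic metric on $S$, each curve is represented by a unique simple closed geodesic.
The geodesics of distinct curves that do not cross are disjoint.
\item
A curve that crosses no member of a finite family of disjoint loops has a representative missing all of them.
\end{enumerate}
The last is a form of the bigon criterion \cite[Proposition 1.7]{farb-margalit}, by which two transverse loops that meet but do not cross form a bigon.
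Indeed, take a representative transverse to the family with the fewest intersections.
If it met a loop $c$ of the family, then sliding it across an innermost bigon with $c$ would replace one of its arcs by an arc running alongside $c$, and so reduce the number of intersections.


\section{Topological complexity of ladders}
\label{ladders}

All of the topology in the upper bound is contained in this section.
We borrow a word from model theory for the relevant pattern of crossings.

\begin{definition}
A \emph{ladder of length $n$} is a sequence of pairs of curves $(\alpha_1,\beta_1),\ldots,(\alpha_n,\beta_n)$ in which each $\alpha_k$ crosses $\beta_k$ but none of $\beta_1,\ldots,\beta_{k-1}$.
\end{definition}

\begin{lemma}
\label{ladder lemma}
Every ladder has length at most $2\xi$.
\end{lemma}

\begin{proof}
Let $b_k$ be the geodesic representing $\beta_k$.
By (F2), the geodesic representing $\alpha_k$ is equal to or disjoint from each $b_j$ with $j<k$, so a nearby parallel copy $a_k$ of it misses $b_1\cup\cdots\cup b_{k-1}$.
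Let $\Sigma_k$ be a closed regular neighborhood of the graph $b_1\cup\cdots\cup b_k$.
Choosing these sufficiently thin, in the order $\Sigma_n,\ldots,\Sigma_1$, we arrange that
\begin{equation}
\label{nesting}
\Sigma_j\subset\intr\Sigma_k \quad\text{and}\quad \Sigma_j\cap a_k=\emptyset \qquad\text{whenever } j<k.
\end{equation}
The boundary loops of $\Sigma_1,\ldots,\Sigma_n$ are then pairwise disjoint.
Enlarge them to a finite family $K$ of disjoint loops that represents as many curves as possible, and let $P$ be the set of curves represented.
By (F1) we have $|P|\le\xi$. (In fact $P$ is a pants decomposition.)

We claim that for each $k$,
\begin{equation}
\label{dichotomy}
\alpha_k\in P, \quad\text{or}\quad \alpha_k \text{ crosses a loop } c_k\in K \text{ contained in } \Sigma_k.
\end{equation}
Suppose the second alternative fails.
By (F3), some representative $a$ of $\alpha_k$ misses every loop of $K$ contained in $\Sigma_k$, and in particular misses $\partial\Sigma_k$.
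But $a$ meets $b_k$, because $\alpha_k$ crosses $\beta_k$, and so $a\subset\Sigma_k$.
The other loops of $K$ miss $\partial\Sigma_k$ and are not contained in $\Sigma_k$, so they are disjoint from $\Sigma_k$.
Hence $a$ misses every loop of $K$, and the maximality of $K$ gives $\alpha_k\in P$.

It remains to count.
If $j<k$ then $\alpha_j\ne\alpha_k$, since $\beta_j$ crosses the first and not the second.
So the first alternative in \eqref{dichotomy} holds for at most $|P|$ indices.
If the second holds for $j$ and for $k$, with $j<k$, then $c_j$ and $c_k$ represent different elements of $P$: the curve $\alpha_k$ crosses $c_k$, whereas $c_j\subset\Sigma_j$ misses $a_k$ by \eqref{nesting}.
So the second alternative also holds for at most $|P|$ indices, and $n\le 2|P|\le 2\xi$.
\end{proof}


\section{The nested complexity length of a graph}
\label{definition}

We recall the invariant of \cite[\S4]{bcg}.

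\begin{definition}
Vertices $v_1,\ldots,v_n$ of a graph $G$ form a \emph{nested complexity sequence} if there are vertices $w_1,\ldots,w_{n-1}$, called \emph{witnesses}, such that each $N[w_k]$ contains $v_1,\ldots,v_k$ and omits $v_{k+1}$.
The \emph{nested complexity length} $\NCL(G)$ is the supremum of the lengths $n$ of these sequences.
\end{definition}

A nested complexity sequence for an induced subgraph is also one for the ambient graph, so $\NCL(\cC(S))\le\NCL(\cC^{cl}(S))$.
In both of these graphs, $v\notin N[w]$ means exactly that some curve of $v$ crosses some curve of $w$.


\section{Proof of Theorem \ref{main thm}}
\label{thm proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
It suffices to show that $2\xi\le\NCL(\cC(S))$ and that $\NCL(\cC^{cl}(S))\le 2\xi$.

For the first inequality we follow \cite[\S5]{bcg}.
Take a pants decomposition $\{\gamma_1,\ldots,\gamma_\xi\}$ with transversals $\eta_1,\ldots,\eta_\xi$.
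The $\gamma_i$ do not cross one another, and $\gamma_i$ crosses $\eta_j$ exactly when $i=j$.
Therefore
\[
(\gamma_1,\ldots,\gamma_\xi,\eta_1,\ldots,\eta_\xi)
\]
is a nested complexity sequence for $\cC(S)$, with witnesses $\eta_2,\ldots,\eta_\xi,\gamma_1,\ldots,\gamma_\xi$.

For the second, let $(v_1,\ldots,v_n)$ be a nested complexity sequence for $\cC^{cl}(S)$, with witnesses $w_1,\ldots,w_{n-1}$.
Pick any $\beta_1\in v_1$ and, by (F1), a curve $\alpha_1$ crossing it.
For $2\le k\le n$ we have $v_k\notin N[w_{k-1}]$, so we may pick crossing curves $\alpha_k\in w_{k-1}$ and $\beta_k\in v_k$.
If $j<k$ then $v_j\in N[w_{k-1}]$, so $\alpha_k$ does not cross $\beta_j$.
These pairs form a ladder of length $n$, and Lemma \ref{ladder lemma} gives $n\le 2\xi=6g-6+2p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clique cor}]
Regard $G$ as an induced subgraph of $\cC(S)$.
As above, a nested complexity sequence for $G$ of length $n$ gives a ladder in which $\alpha_2,\ldots,\alpha_n$ are vertices of $G$.
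In the proof of Lemma \ref{ladder lemma}, $\Sigma_1$ is an annulus around $b_1$, so $\beta_1\in P$ and hence $\alpha_1\notin P$.
The $\alpha_k$ lying in $P$ therefore form a clique of $G$.
Thus the first alternative in \eqref{dichotomy} holds at most $\omega(G)$ times, and the second at most $\xi$ times.
\end{proof}


\end{document}
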